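\documentclass[amsmath,amssymb,aps,twocolumn,notitlepage,pre,floatfix]{revtex4-1}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\A}{\mathcal{A}}
\begin{document}

\title{Exact ordered states of long-range interacting systems at any particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations, weakly inelastic collisions drive one dimensional
long-range systems to ordered states which seem never to relax. We prove
that ordered states exist for every particle number $N$, for pair
potentials $|x|^\alpha$ with $1\le\alpha<2$. They are periodic orbits of
least action, in which each pair crosses exactly twice per period, and
they have no exponentially growing mode. As $N\to\infty$ every particle
becomes a harmonic oscillator, and the phase space density tends,
uniformly for all times, to a multiple of $(R^2-x^2-v^2)^{-\alpha/2}$.
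For self-gravitating sheets the positions fluctuate about a perfect
lattice with an amplitude of exact order $N^{-3/4}$, and the entanglement
parameter tends to $8/(3\pi)=0.849$, where simulations gave $0.85$. For
$\alpha=2$ we prove that, in the quasi-elastic limit, the collisions lead
almost every initial condition to a state with the same large $N$
distribution as the ordered sheets.
\end{abstract}
\maketitle

An isolated system with long-range forces, such as a star cluster or a
plasma, usually settles into a quasi-stationary state (QSS) far from
thermal equilibrium (for a review see \cite{Campa}). At finite $N$ it
eventually leaves this state. In one dimensional gravity this takes of
order $N$ dynamical times \cite{JW}, or about $N^2$ if the mean potential
is harmonic \cite{Tep}. Joyce, Morand and Viot \cite{JMV16,JMV} found a
striking exception. After a period of weakly inelastic collisions their
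particles formed regular patterns in phase space, oscillated almost
harmonically with a common period, and showed no relaxation once the
collisions were removed. The evidence was numerical, for $N\le512$, and
the accompanying estimates assumed circular orbits. The existence of
stable periodic motions at large $N$ is far from obvious: those studied
in \cite{RM} become unstable near $N=11$, and a single ring of 30 sheets
breaks up \cite{Nit}. In this Letter we construct ordered states for all
$N$, prove their spectral stability, and derive their harmonic character
and their large $N$ distribution from the exact dynamics.

We consider $N\ge2$ unit masses on a line, obeying
\begin{equation}\label{eom}
\ddot x_i=-\frac1N\sum_j V'(x_{ij}),\qquad V(r)=\frac{|r|^\alpha}{\alpha},
\end{equation}
where $x_{ij}=x_i-x_j$ and $V'(0)=0$. We work in the centre of mass
frame. The case $\alpha=1$ is the self-gravitating sheet model. The
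perturbation used in \cite{JMV} is the rule of Brito, Risso and Soto
\cite{BRS}. Up to a relabelling of the two particles, it changes the
velocities at each crossing by
\begin{equation}\label{rule}
\delta v_i=-\delta v_j=-q\,(v_{ij}-v_0\sgn v_{ij}),
\end{equation}
where $v_0>0$ is fixed and $q$ is small.

We begin with the Hamiltonian system, $q=0$, and $1\le\alpha<2$. Since $V$
is homogeneous, an orbit of period $2\pi$ gives by rescaling an orbit of
any positive energy. Write $\langle\cdot\rangle$ for the average over
$0\le t\le\pi$. By an \emph{ordered state} we mean a minimiser of the action
\begin{equation}\label{action}
\A_N[x]=\Big\langle\frac1{2N}\sum_i\dot x_i^2
-\frac1{2N^2}\sum_{i,j}V(x_{ij})\Big\rangle
\end{equation}
among paths of class $H^1$ which are antiperiodic, $x(t+\pi)=-x(t)$.

\medskip\noindent
\textbf{Result 1.} \emph{Ordered states exist for every $N\ge2$ and
$1\le\alpha<2$. Each is a solution of Eq.~(\ref{eom}) of least period
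$2\pi$, in which every pair crosses exactly twice per period, at non-zero
relative speed. All its Floquet multipliers have modulus one. Moreover,
every solution of the linearised equations is the sum of a bounded
function and $t$ times a periodic solution.}
\medskip

The term linear in $t$ is unavoidable, because the period depends on the
energy. The stability mechanism is Krein's central stability zone
\cite{Krein}. The closest earlier result is that of Dell'Antonio,
D'Onofrio and Ekeland \cite{DDE}, who found an elliptic orbit on every
smooth, strictly convex, even energy surface. Here $V''$ is singular at
each crossing, so the crossings must be controlled first.

An antiperiodic function has only odd harmonics, so
$\langle\dot x_i^2\rangle\ge\langle x_i^2\rangle$. As $\alpha<2$, the
action is coercive and weakly lower semicontinuous, and it has a
minimiser $x$. Convexity gives $V(r+u)\ge V(r)+V'(r)u$, also at $r=0$
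when $\alpha=1$. Hence $\A_N[x+\xi]$ is bounded above by a smooth
functional of $\xi$ which agrees with it at $\xi=0$. That functional is
then stationary at $\xi=0$, which is Eq.~(\ref{eom}). In particular every
minimiser has continuous velocities, and antiperiodicity forces
$\sum_ix_i=0$.

Next we exclude grazing encounters. Put $y=x_{ij}$ and suppose that
$y(t_0)=\dot y(t_0)=0$. Equation~(\ref{eom}) gives
$|\ddot y|\le2|y|^{\alpha-1}$, the bound being $2$ for $\alpha=1$. The
maximum $m$ of $|y|$ on $|t-t_0|\le\tau$ thus satisfies
$m\le\tau^2m^{\alpha-1}$, so that
\[
|y(t)|\le\epsilon\quad\text{for}\quad|t-t_0|\le\epsilon^{1-\alpha/2}.
\]
Let $x^\pm$ be obtained by adding $\pm u$ to $x_i$, with
$u=2\epsilon\cos(t-t_0)$ and $\epsilon$ small. The second differences
$V(x_{ik}+u)+V(x_{ik}-u)-2V(x_{ik})$ are all non-negative. By homogeneity,
the one with $k=j$ is at least $c\epsilon^\alpha$ on the interval above.
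Therefore
\[
\A_N[x^+]+\A_N[x^-]-2\A_N[x]\le C\epsilon^2-c\,\epsilon^{1+\alpha/2},
\]
where $c$ and $C$ denote positive constants. This is negative for small
$\epsilon$, contradicting minimality. All zeros of $x_{ij}$ are thus
simple.

By antiperiodicity $x_{ij}$ vanishes at least once per half period.
Suppose it vanishes at two times with $t_1<t_2<t_1+\pi$. Exchange $x_i$
and $x_j$ on $[t_1,t_2]$ and on its translates by multiples of $\pi$. The
new path is antiperiodic and has the same action, so it is a minimiser.
But its velocity jumps at $t_1$, which is impossible. Each pair therefore
crosses at exactly one time $t_{ij}$ modulo $\pi$.

We can now linearise. If $y_n\to y$ in $C^1$ and $y$ has simple zeros,
the measures $V''(y_n(t))dt$ are locally bounded and converge weakly to
$V''(y(t))dt$. To see this, use $y_n$ as the integration variable near
each zero. For $\alpha=1$ each zero $t_0$ contributes
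$2\delta(t-t_0)/|\dot y(t_0)|$. Since
$V'(y+u)-V'(y)=u\int_0^1V''(y+su)\,ds$, the difference of two nearby
solutions obeys a linear equation whose coefficients are bounded
measures. Gronwall's inequality and the weak convergence then give
uniqueness near the orbit and differentiability in the initial data, the
derivative being governed by
\begin{equation}\label{lin}
\ddot\xi+K\xi=0,\qquad
\xi\cdot K\xi=\frac1N\sum_{i<j}V''(x_{ij})\,\xi_{ij}^2 .
\end{equation}
The same convergence justifies the second variation of the action, so that
\begin{equation}\label{Q}
\int_0^\pi\big(|\dot\xi|^2-\xi\cdot K\xi\big)dt\ge0
\end{equation}
for all antiperiodic $\xi$. We choose $t=0$ away from the crossings and
restrict to $\sum_i\xi_i=0$, a space of dimension $n=N-1$. The matrix
measure $K$ has period $\pi$. Its integral $\bar K=\int_0^\pi K\,dt$ is
positive definite, as each pair enters with positive weight.

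Replace $K$ by $\lambda K$, with $0<\lambda<1$. Let $M_\lambda$ be the
symplectic matrix which advances $w=(\xi,\dot\xi)$ from $t=0$ to $t=\pi$.
Consider the Hermitian form $\int_0^\pi(|\dot\xi|^2-\lambda\,\xi^*K\xi)dt$
on complex functions with $\xi(\pi)=e^{\ii\theta}\xi(0)$. Its eigenvalues
$e_1(\theta)\le e_2(\theta)\le\dots$ in $L^2$ are continuous in $\theta$.
Constant trial functions show that $e_n(0)<0$, while Eq.~(\ref{Q}) and
$\lambda<1$ give $e_1(\pi)>0$. Each of $e_1,\dots,e_n$ therefore vanishes
somewhere in $(0,\pi)$. A null vector at $\theta$ is a Floquet solution
with multiplier $e^{\ii\theta}$. So $M_\lambda$ has $n$ independent
eigenvectors with eigenvalues on the open upper half of the unit circle,
and complex conjugation supplies the other $n$. In particular
$M_\lambda^2-1$ is invertible.

To reach $\lambda=1$ we use the quadratic form
\begin{equation}
I_\lambda(w)=\Omega(w,M_\lambda w)
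=\dot\xi(0)\cdot\xi(\pi)-\xi(0)\cdot\dot\xi(\pi),
\end{equation}
where $\Omega$ is the symplectic form. It is invariant under $M_\lambda$.
Its bilinear form is $\frac12\Omega(w,(M_\lambda-M_\lambda^{-1})w')$,
whose kernel is $\ker(M_\lambda^2-1)$. Its signature is thus constant for
$0<\lambda<1$. For small $\lambda$ and $w=(\xi_0,p)$,
\begin{align*}
I_\lambda={}&\pi|p|^2+\lambda\,\xi_0\cdot\bar K\xi_0\\
&+O(\lambda|p|^2+\lambda|p||\xi_0|+\lambda^2|\xi_0|^2),
\end{align*}
which is positive definite. By continuity $I_1\ge0$. Hence $M_1$
preserves a Euclidean norm on the quotient by $\ker(M_1^2-1)$. All its
eigenvalues lie on the unit circle, those other than $\pm1$ are
semisimple, and the Jordan blocks at $\pm1$ have size at most two. This
proves Result 1.

We turn to the structure of these states at large $N$. Define the
probability density
\begin{equation}\label{f}
f_{\alpha,R}(x,v)=\frac{2-\alpha}{2\pi R^{2-\alpha}}\,
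(R^2-x^2-v^2)^{-\alpha/2}
\end{equation}
on the disc $x^2+v^2<R^2$, and the radius $R_\alpha$ by
\begin{equation}\label{R}
R_\alpha^{2-\alpha}=\frac2{\sqrt\pi}\,
\Gamma\Big(2-\frac\alpha2\Big)\Gamma\Big(\frac{1+\alpha}2\Big).
\end{equation}
Note that $R_1=1$. We identify phase space with the complex plane, and
write the first harmonic of $x_i$ as $h_i=\re(e^{-\ii t}z_i)$.

\medskip\noindent
\textbf{Result 2.} \emph{Let $1\le\alpha<2$. For any sequence of ordered
states with $N\to\infty$,}
\begin{equation}\label{harm}
\max_i\,\sup_t\,\big|x_i(t)+\ii\dot x_i(t)-e^{-\ii t}z_i\big|\to0,
\end{equation}
\emph{and $\max_i|z_i|\to R_\alpha$. The empirical phase space
distribution converges weakly to $f_{\alpha,R_\alpha}$, uniformly for
$t\in\mathbb R$.}
\medskip

These states therefore stay macroscopically stationary, and far from
thermal equilibrium, for all time. The density $f_{1,R}$ is itself well
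known. It describes the homogeneous slab of stellar dynamics
\cite{Kalnajs}, and it solves a least action problem for incompressible
flows and for permutations \cite{Brenier,RVV}. What we show is that it is
selected by exact, spectrally stable $N$-body orbits.

The proof splits the action into a harmonic part and a static energy, as
was done for the Newtonian problem in \cite{CD}. Set $R=R_\alpha$ and
$f=f_{\alpha,R}$. The spatial density of $f$ is
\[
\rho(x)=\frac{(2-\alpha)B(\frac12,1-\frac\alpha2)}{2\pi R^{2-\alpha}}\,
(R^2-x^2)^{(1-\alpha)/2},
\]
where $B$ is the beta function. Its potential $\Phi=V*\rho$ satisfies
$\Phi''=1$ on $(-R,R)$. For $\alpha=1$ this is just $2\rho=1$. For
$\alpha>1$ it follows from Eq.~(\ref{R}) and the classical identity
\cite{PS}
\[
\int_{-1}^1\frac{(1-y^2)^{(s-1)/2}}{|x-y|^{s}}\,dy=\frac{\pi}{\cos(\pi s/2)},
\]
valid for $|x|\le1$ and $0<s<1$, used with $s=2-\alpha$. For $|x|>R$ we
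have $\Phi''<1$: it vanishes if $\alpha=1$, and decreases with $|x|$
otherwise. Hence
\[
W(x)=\tfrac12x^2-\Phi(x)+\Phi(0)
\]
vanishes on $[-R,R]$ and is positive outside.

For a compactly supported signed measure $\sigma$ of zero mass, the
formula $|r|^\alpha\propto\int(1-\cos kr)|k|^{-1-\alpha}dk$ gives
\begin{equation}\label{D}
D(\sigma)\equiv-\frac12\iint V(x-y)\,d\sigma\,d\sigma
=c_\alpha\!\int\frac{|\hat\sigma(k)|^2}{|k|^{1+\alpha}}dk
\end{equation}
with $c_\alpha>0$. Let $\rho_N(t)=N^{-1}\sum_i\delta_{x_i(t)}$. Expanding
the potential energy about $\rho$ yields, for every antiperiodic path,
\begin{align}\label{split}
\A_N-\A_\infty={}&\frac1{2N}\sum_i\langle\dot x_i^2-x_i^2\rangle
+\frac1N\sum_i\langle W(x_i)\rangle\nonumber\\
&+\langle D(\rho_N-\rho)\rangle,
\end{align}
where $\A_\infty=\frac12\int\Phi\rho\,dx-\Phi(0)$. All three terms are
non-negative.

To bound the minimum we use stratified sampling, as in discrepancy theory
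\cite{Beck}. From here to Eq.~(\ref{radius}), constants do not depend on
$N$. Take a Hilbert curve filling a square which contains the disc. It is
H\"older continuous with exponent $1/2$, and covers almost every point
just once. Cut it into $N$ arcs, each of mass $1/N$ for $f$. Their
diameters $d_i$ satisfy $\sum_id_i^2\le C$. Choose one point $\zeta_i$ in
each arc, independently, with density $Nf$, and take the trial path
$x_i=\re(e^{-\ii t}\zeta_i)$. The first two terms of Eq.~(\ref{split})
vanish. As $f$ is rotation invariant, $\rho_N(t)$ has mean $\rho$, and by
independence only diagonal terms survive in the mean of $D$. These add up
to at most $N^{-2}\sum_id_i^\alpha$. By H\"older's inequality,
\begin{equation}\label{excess}
0\le\min\A_N-\A_\infty\le CN^{-1-\alpha/2}.
\end{equation}

Now take ordered states, and let $L=\max_{i,t}|x_i|$. An antiperiodic
function obeys $\max|y|\le\frac\pi2\max|\dot y|$, so Eq.~(\ref{eom}) gives
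$L\le\frac{\pi^2}4(2L)^{\alpha-1}$. Positions, velocities and
accelerations are thus bounded independently of $N$. The functions
$\hat\rho_N(k,t)$ are then equicontinuous, and
Eqs.~(\ref{D})--(\ref{excess}) force $\rho_N(t)\to\rho$ weakly, uniformly
in $t$. The potential felt by any one particle therefore tends to $\Phi$,
uniformly in time and on bounded sets.

Each trajectory $x_i$ minimises its own action when the others are held
fixed. Choose one particle for each $N$. A subsequence of their
trajectories converges in $C^1$, and the limit $y$ minimises
\[
\langle\tfrac12\dot y^2-\Phi(y)\rangle
=\tfrac12\langle\dot y^2-y^2\rangle+\langle W(y)\rangle-\Phi(0).
\]
So $y$ is a harmonic oscillation of amplitude at most $R$. As the choice
of particles was arbitrary, this proves Eq.~(\ref{harm}) and
$\limsup\max_i|z_i|\le R$. Any weak limit of
$\nu_N=N^{-1}\sum_i\delta_{z_i}$ has projection $\rho$ in every direction,
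as does $f$. The two have the same Fourier transform, and so coincide.
This also gives $\max_i|z_i|\to R$, and Result 2 follows.

For the sheet model we can measure the microscopic order precisely. Let
$x_{(1)}\le\dots\le x_{(N)}$ be the sorted positions. Compare them with
the lattice $a_j=(2j-N-1)/N$ through
\[
\Delta[x]^2=\Big\langle\frac1N\sum_j\big(x_{(j)}-a_j\big)^2\Big\rangle .
\]
Particles drawn independently from $\rho$ would be displaced by an amount
of order $N^{-1/2}$.

\medskip\noindent
\textbf{Result 3.} \emph{For $\alpha=1$ and large $N$, every ordered
state satisfies}
\begin{equation}
cN^{-3/4}\le\Delta\le CN^{-3/4}.
\end{equation}
\emph{The lower bound holds for every antiperiodic solution of
Eq.~(\ref{eom}) with isolated crossings.}
\medskip

The potential energy per particle is $N^{-1}\sum_ja_jx_{(j)}$, so its
fluctuations in time are $O(N^{-3/4})$ as well. To prove the result we
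complete the square, as for the one dimensional Coulomb gas
\cite{Baxter}. With $\A_\infty=-1/6$ this gives, for any antiperiodic
path,
\begin{equation}\label{jel}
\A_N-\A_\infty=\frac1{2N}\sum_i\langle\dot x_i^2-x_i^2\rangle
+\frac{\Delta^2}2+\frac1{6N^2}.
\end{equation}
The upper bound now follows from Eq.~(\ref{excess}).

For the lower bound, note that a particle of rank $j$ has acceleration
$-a_j$. The remainder $\eta_i=x_i-h_i$ thus obeys
$\ddot\eta_i+\eta_i=x_{(j)}-a_j$, where $j$ is the current rank of $i$. It
has only harmonics of order three or more, so
$N^{-1}\sum_i\langle\eta_i^2\rangle\le\Delta[x]^2/64$. Sorting does not
increase Euclidean distances, whence $\Delta[h]\le\frac98\Delta[x]$.
Compare Eqs.~(\ref{split}) and (\ref{jel}) for the path $h$. Its spatial
densities are the projections of $\nu_N$, so the time average of
Eq.~(\ref{D}) is an integral in polar coordinates:
\begin{equation}\label{low}
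\frac{\Delta[h]^2}2+\frac1{6N^2}\ge cJ,\qquad
J=\int\frac{|\hat\nu_N-\hat f|^2}{|k|^3}\,d^2k .
\end{equation}
Divide the square $[-\frac12,\frac12]^2$, on which $f\ge1/(2\pi)$, into
$m^2$ equal squares, with $m=\lceil\sqrt{2N}\rceil$. At least half have no
$z_i$ in their interior. In each of these place a shrunken copy of a fixed
smooth non-negative bump of height one, and call the sum $\psi$. Then
$\int\psi\,d(f-\nu_N)\ge c$, while
\[
\int|k|^3|\hat\psi|^2d^2k\le C\|\nabla\psi\|_2\|\nabla^2\psi\|_2\le Cm^3 .
\]
The Cauchy--Schwarz inequality gives $J\ge cN^{-3/2}$. With
Eq.~(\ref{low}) this proves Result 3.

We can now calculate the two quantities which were estimated in
\cite{JMV}. The first is the entanglement parameter
$\phi_{11}=\overline{|xv|}/(\overline{|x|}\;\overline{|v|})$, where bars
denote averages over particles. It equals one in the thermal state. For a
rotation invariant distribution it is $\pi\overline{r^2}/(4\bar r^2)$,
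with $r=|x+\ii v|$. For $f_{1,R}$ we have $\bar r=\pi R/4$ and
$\overline{r^2}=2R^2/3$, so that, uniformly in time,
\begin{equation}
\phi_{11}\to\frac8{3\pi}.
\end{equation}

The second is the outer radius in phase space, fixed as in \cite{JMV} by
the energy balance of the collisions. Rescale an ordered state of the
sheets to $b^2x(t/b)$. Its crossing speeds are $bu_{ij}$, with
$u_{ij}=|\dot x_{ij}(t_{ij})|$. To first order in $q$, the rule
(\ref{rule}) changes the energy in one period by
$2q\sum_{i<j}bu_{ij}(v_0-bu_{ij})$. This vanishes for exactly one $b>0$.
By Eq.~(\ref{harm}), $u_{ij}=|z_i-z_j|+o(1)$ uniformly in the pair. For
two independent points of $f_{1,1}$ the mean square distance is $4/3$.
The mean distance is $\pi/2$ times that of their projections, i.e.\
$\frac\pi2\cdot\frac23$. Hence
\begin{equation}\label{radius}
b=v_0\,\frac{\sum_{i<j}u_{ij}}{\sum_{i<j}u_{ij}^2}\to\frac\pi4\,v_0 ,
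\end{equation}
and the largest speed has the same limit. Table~\ref{tab} compares these
values with the published ones.

\begin{table}[t]
\caption{Sheet model. The simulations and heuristic bounds are those of
\cite{JMV}, with $N=128$ for the measured $\phi_{11}$ and $N=30$ to $50$
for the measured radius.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Simulation & Bounds & $N\to\infty$ (here)\\ \colrule
$\phi_{11}$ & $0.85$ & $\ge0.785$ & $0.849$\\
Radius$/v_0$ & $0.70$--$0.74$ & $0.637$--$0.818$ & $0.785$
\end{tabular}
\end{ruledtabular}
\end{table}

We finally consider $\alpha=2$, where we can follow the perturbed
dynamics from a general initial condition. The amplitudes
$z_i=e^{\ii t}(x_i+\ii v_i)$ are now constant between collisions. Any
pattern they form thus rotates rigidly for ever once the perturbation is
removed. Define
\begin{equation}
S=\frac1{2N}\sum_{i<j}\big(|z_{ij}|-v_0\big)^2 .
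\end{equation}

\medskip\noindent
\textbf{Result 4.} \emph{Let $\alpha=2$. For every $N$ and almost every
initial condition, the limits}
\[
z_i^*=\lim_{s\to\infty}\,\lim_{q\to0}\,z_i\Big(t=\frac{\pi s}{qN}\Big)
\]
\emph{exist, are distinct, and form a critical point of $S$ with
non-negative Hessian. For any sequence of such critical points with
$N\to\infty$, the empirical distribution tends to $f_{1,R}$ and
$\max_i|z_i^*|\to R$, with $R=\pi v_0/4$.}
\medskip

Buja \emph{et al.}\ \cite{Buja} found this profile as the global optimum
of the corresponding continuum problem. The dynamics, however, may stop in
any local minimum, and we must treat them all. We follow the strategy of
Carrillo and Shu \cite{CS} for continuum local minimisers, proving radial
symmetry first. The control of close pairs by the Hessian is also used in
\cite{RSW}.

Write $n(z)=z/|z|$. At a crossing $z_{ij}=\ii e^{\ii t}v_{ij}$, so
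Eq.~(\ref{rule}) reads $\delta z_i=-q[z_{ij}-v_0n(z_{ij})]$. Simultaneous
collisions may be applied in any order. Fix $N$, and suppose that all
$|z_{ij}|$ lie between two positive constants. The phase of
$x_{ij}+\ii v_{ij}$ turns at unit rate. A collision shifts it by $O(q)$
without changing $x_{ij}$. Successive collisions of a given pair are
therefore separated by $\pi+O(q)$. Summing the kicks gives, with an error
$O(q)$ on bounded intervals of $s=qNt/\pi$, the integral form of
\begin{equation}\label{flow}
\frac{dz_i}{ds}=-\nabla_iS=-z_i+\frac{v_0}N\sum_{j\ne i}n(z_{ij}).
\end{equation}
Along this flow $d|z_i|/ds\le v_0-|z_i|$. Convexity of $|z|$ gives
$[n(z_{ik})-n(z_{jk})]\cdot z_{ij}\ge0$, and so
$d|z_{ij}|/ds\ge2v_0/N-|z_{ij}|$. Initially distinct amplitudes thus stay
bounded and uniformly separated. Gronwall's inequality then justifies the
supposition above for small $q$, and gives convergence to
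Eq.~(\ref{flow}) as $q\to0$.

The trajectory lies in a compact set on which $S$ is analytic, so it
converges to a critical point by {\L}ojasiewicz's theorem \cite{Loj}. Near
a critical point whose Hessian has a negative eigenvalue, the trajectories
which do not leave lie on a manifold of positive codimension \cite{Shub}.
Countably many such neighbourhoods cover these points, so they attract
only a set of measure zero. This proves the first assertion.

For the second, set $v_0=1$. Let $H(z)=(\mathbf 1-nn^T)/|z|$ be the
Hessian of $|z|$. Criticality and the diagonal blocks of the Hessian of
$S$ give
\begin{equation}\label{disc}
\frac1N\sum_{j\ne i}n(z_{ij})=z_i,\qquad
\frac1N\sum_{j\ne i}H(z_{ij})\le\mathbf 1 .
\end{equation}
In particular $|z_i|\le1$. Let $\mu$ be a weak limit of the empirical
distributions. Every point $z$ of its support is a limit of particles.
Take the trace of the inequality, truncate the kernel, pass to the limit
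and remove the truncation. This yields, on the support,
\begin{equation}\label{pot}
u(z)\equiv\int\frac{d\mu(w)}{|z-w|}\le2 .
\end{equation}
So $\mu$ has no atoms, and both relations (\ref{disc}) pass to the limit:
$n*\mu(z)=z$ and $H*\mu(z)\le\mathbf 1$ on the support.

Let $z^\perp$ be $z$ rotated by $\pi/2$. Since $H(z)z^\perp=n(z)^\perp$,
for $z$ in the support we have
\begin{align*}
\int z^\perp\!\cdot H(z-w)\,w^\perp d\mu(w)
&=z^\perp\!\cdot(H*\mu)z^\perp-z\cdot(n*\mu)\\
&\le0 .
\end{align*}
Integrate this against $\mu(dz)$. The Fourier transform of $H$ is
$2\pi kk^T/|k|^3$, so
\[
\int\big|k\cdot\widehat{z^\perp\mu}(k)\big|^2\,|k|^{-3}\,d^2k\le0 .
\]
To justify this step, convolve $H$ with a narrow Gaussian. The result is
bounded by $C/|z|$, so Eq.~(\ref{pot}) allows dominated convergence in
real space, while monotone convergence applies in Fourier space. We
conclude that $\operatorname{div}(z^\perp\mu)=0$, i.e.\ that $\mu$ is
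rotation invariant.

The function $u$ is the Newtonian potential of $\mu$, viewed as a measure
in $\mathbb R^3$. A Newtonian potential which is at most $2$ on the
support of its measure is at most $2$ everywhere \cite{Landkof}. Hence the
radial $C^1$ function
\[
U(z)=\tfrac12|z|^2-\int|z-w|\,d\mu(w)
\]
has Laplacian $2-u\ge0$, and $rU'(r)$ is non-negative and non-decreasing.
It vanishes at the outer radius of the support, because $\nabla U=z-n*\mu$.
Thus $U$ takes its minimum value on the whole support of $\mu$.

The same is true of the function $U_*$ built from $\mu_*=f_{1,\pi/4}$.
Indeed $|z|=\frac\pi2\langle|\re(e^{-\ii t}z)|\rangle$, and the
projections of $\mu_*$ are uniform on $[-\frac\pi4,\frac\pi4]$, whence
\[
U_*(z)=\Big\langle\Big(|\re(e^{-\ii t}z)|-\frac\pi4\Big)_+^2\Big\rangle
+\text{const}.
\]
With $\sigma=\mu_*-\mu$ the two minimum properties give
\[
0\le\int(U-U_*)\,d\sigma=\iint|z-w|\,d\sigma\,d\sigma .
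\]
By Eq.~(\ref{D}), applied to the projections of $\sigma$, the right side
is negative unless $\sigma=0$. So $\mu=\mu_*$. Finally, by
Eq.~(\ref{disc}) any limit $z$ of particles satisfies $\nabla U_*(z)=0$,
which requires $|z|\le\pi/4$. This completes the proof of Result 4.

Results 2 and 4 suggest why the sheet model orders so readily. Least
action selects $f_{\alpha,R}$, the collision rule acting on harmonic
orbits selects $f_{1,R}$, and the two agree precisely for gravity. We have
not proved, however, that the ordered states attract the perturbed
dynamics when $\alpha<2$, nor that the patterns simulated in \cite{JMV}
are global minimisers of the action. They may be local minimisers, to
which our proof of spectral stability applies unchanged. Non-linear
stability of the ordered states for infinite times, the populations of the
individual rings, and the range $\alpha<1$, where the potential is not
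convex, are also not settled here.

\end{document}
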